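# Secure Source Coding with a Well-Informed Public Helper

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kittichokechai, Chia, Oechtering, Skoglund and Weissman introduced two models of lossy source coding in which a helper is useful but leaks information. We solve new cases of both. In the triangular network, we treat a helper whose side information is better than the decoder's and is unknown to the encoder. We obtain a single-letter rate-distortion-leakage region under logarithmic loss for every finite source with this ordering. For vector Gaussian sources we obtain an explicit bound that is tight at low distortion, and at every distortion for a scalar source. For the helper whose link is eavesdropped, we determine the region for Gaussian vectors of any dimension and any nonsingular covariance, under a covariance distortion constraint. General distortion measures are not settled.

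## I. INTRODUCTION

A helper that holds data correlated with a source can lower the cost of describing that source. If the helper or its link is public, this assistance also leaks information. The tradeoff was formulated in [1] for two networks: an encoder assisted through an eavesdropped link, and a triangular network whose middle node is curious.

The central difficulty in the second network is deciding what the helper should do with its message. In each case solved in [1], either the helper knows nothing useful that the decoder lacks, or the encoder knows everything that the helper knows. We treat the case in which the helper has useful information of its own.

### A. Overview of Problem Setting and Contribution

*1) Secure Source Coding with a Public Helper:* The Gaussian result in [1] concerns scalar variables forming a Markov chain $Y-X-Z$. Theorem 1 removes both restrictions. Gaussian test channels are optimal, and giving the helper's message to the encoder does not enlarge the region.

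*2) Secure Triangular/Cascade Source Coding with a Public Helper:* We take setting (A) of [1] with the opposite ordering of the side information, $X-Z-Y$. Theorem 2 gives the region under logarithmic loss. The optimal helper decodes the encoder's description, passes all of it on, and adds a description of its own observation. Theorem 3 is the Gaussian counterpart.

| Model | Solved in [1] | Solved here |
|---|---|---|
| Eavesdropped helper, Gaussian | scalar, $Y-X-Z$ | vectors, any nonsingular covariance |
| Setting (A), logarithmic loss | $X-Y-Z$ | $X-Z-Y$ |
| Setting (A), Gaussian | scalar, $X-Y-Z$ | $X-Z-Y$: scalars, and vectors at low distortion |

TABLE I. Summary of results.

These results fall short of a full solution of the two models. The three general-distortion entries marked as open in [1, Table I] are not resolved here, and neither is the triangular network with unordered side information.

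### B. Related Work

Lossless coding with a helper was solved in [2], [3], and the scalar Gaussian problem in [4]. Rahman and Wagner [5] solved the vector Gaussian problem without leakage. Theorem 1 contains their result for nonsingular sources, up to time-sharing, with a different proof. We use the rotation idea of Geng and Nair [6]. A uniform central limit estimate replaces their step of proving that an optimizer exists. For full-support finite sources, Chen, Sun and Xu [7] recently solved the two-encoder problem at low distortion.

Cascades with side information at the relay were studied by Vasudevan, Tian and Diggavi [8] and by Cuff, Su and El Gamal [9], whose bounds do not meet in general. Exact results are known when the encoder has the relay's side information [10], [11], under common reconstruction constraints [12], and when the decoder overhears the first message [13].

Our coding scheme is the forwarding scheme of [9], with binning, and our auxiliary variables resemble Kaspi's [14]. What is new is the converse, which shows that under logarithmic loss the relay gains nothing by withholding part of what it decodes. Logarithmic loss was brought to multiterminal source coding by Courtade and Weissman [15]. The evaluation in Theorem 3 rests on Courtade's strong entropy power inequality [16].

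### C. Organization

Section II defines the models. Section III treats the eavesdropped helper and Section IV the triangular network. The converses are proved in the appendices.

*Notation*: Logarithms are natural. We write $X^{n\setminus i}$ for $X^n$ without $X_i$, $K_X$ for the covariance of $X$, and $|K|$ for a determinant. The matrix $\operatorname{mmse}(X|U)$ is the covariance of $X-\mathbb E[X|U]$. The symbol $\preceq$ denotes the positive semidefinite order.

## II. PROBLEM SETTING

The sequences $(X^n,Y^n,Z^n)$ are i.i.d. Encoders and helpers may be stochastic. Each message $W_j$ takes at most $e^{n(R_j+\delta)}$ values.

### A. Secure Source Coding with One-sided/Two-sided Public Helper

The helper maps $Y^n$ to $W_2$. The encoder generates $W_1$ from $X^n$ in the one-sided case, and from $(X^n,W_2)$ in the two-sided case. The decoder computes $\hat X^n$ from $(W_1,W_2)$. The leakage rate is $\frac1nI(X^n;W_2,Z^n)$.

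### B. Secure Triangular/Cascade Source Coding with a Public Helper

The encoder maps $X^n$ to $(W_1,W_3)$. The helper maps $(W_1,Z^n)$ to $W_2$. The decoder computes $\hat X^n$ from $(W_2,W_3,Y^n)$. The leakage rate is $\frac1nI(X^n;W_1,Z^n)$. The cascade is the case $R_3=0$.

*Definition 1:* A tuple is *achievable* if, for every $\delta>0$ and all large $n$, some code has leakage rate at most $\triangle+\delta$ and meets the distortion constraint. Under logarithmic loss, each $\hat X_i$ is a pmf on $\mathcal X$ and the constraint is
$$\frac1n\sum_i\mathbb E[-\log\hat X_i(X_i)]\le D+\delta .$$
For Gaussian sources, $D\succ0$ is a matrix and the constraint is
$$\frac1n\sum_i\mathbb E\big[(X_i-\hat X_i)(X_i-\hat X_i)^T\big]\preceq D+\delta I .$$

In the Gaussian case, $(X,Y,Z)$ has zero mean and a nonsingular covariance, and $X\in\mathbb R^m$. We omit $\delta$ in the converses, since it disappears in the limit.

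## III. SECURE SOURCE CODING WITH ONE-SIDED/TWO-SIDED PUBLIC HELPER

Write the stacked vector $(X,Z)$ as $BY+N$, with $N$ independent of $Y$. For $0\prec K\preceq K_Y$, put
$$\Sigma(K)=BKB^T+K_N .$$
Let $\Sigma_X(K)$ be its $X$-block, and let $\Sigma_{X|Z}(K)$ be the Schur complement of its $Z$-block. If $U-Y-(X,Z)$ and $\operatorname{mmse}(Y|U)=K$, then $\operatorname{mmse}(X,Z|U)=\Sigma(K)$.

*Theorem 1 (vector Gaussian):* The one-sided and two-sided regions coincide. They equal the convex closure $\mathcal G$ of the set of tuples $(R_1,R_2,D,\triangle)$ that satisfy
$$
\begin{aligned}
R_2&\ge\tfrac12\log\frac{|K_Y|}{|K|}, &\qquad R_1&\ge\tfrac12\log\frac{|\Sigma_X(K)|}{|E|},\\
D&\succeq E, &\qquad \triangle&\ge\tfrac12\log\frac{|K_X|}{|\Sigma_{X|Z}(K)|}
\end{aligned}
$$
for some matrices $0\prec K\preceq K_Y$ and $0\prec E\preceq\Sigma_X(K)$.

*Remark 1:* For scalars with $Y-X-Z$, the choice $K=\alpha\sigma_Y^2$ gives the expressions of [1, Theorem 3].

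*Proof of Theorem 1:*

*Achievability:* It suffices to treat the one-sided case. Diagonalize $K$ and $K_Y$ simultaneously and apply scalar rate-distortion codes. This gives a helper code of rate at most $\frac12\log(|K_Y|/|K|)+\epsilon$ with
$$K':=\frac1n\sum_i\operatorname{mmse}(Y_i|W_2)\preceq K+\epsilon I .$$

Since $W_2-Y^n-(X^n,Z^n)$,
$$I(X^n;W_2|Z^n)=I(Y^n;W_2)-I(Z^n;W_2)-I(Y^n;W_2|X^n,Z^n).$$
Let $U$ be a Gaussian test channel output with $\operatorname{mmse}(Y|U)=K$. The first term on the right is at most $n(I(Y;U)+\epsilon)$. By the Gaussian maximum-entropy bound with linear estimators, the two subtracted terms are at least $n(I(Z;U)-o(1))$ and $n(I(Y;U|X,Z)-o(1))$ as $\epsilon\to0$. The leakage rate is therefore at most $I(X;U,Z)+o(1)$, which is the stated bound.

Now regard $(X^n,W_2)$ as one letter of a source with decoder side information. Apply Wyner–Ziv coding [17] with the test channel
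$$V_i=HX_i+G_i,\qquad H^TH=E^{-1}-\Sigma_X(K)^{-1},$$
where the $G_i$ are independent standard Gaussian vectors. The rate per symbol is
$$\tfrac1nI(X^n;V^n|W_2)\le\tfrac12\log|I+H\Sigma_X(K')H^T| .$$
A linear estimator has average error covariance $(\Sigma_X(K')^{-1}+H^TH)^{-1}$. Both expressions increase with $K'$, and at $K'=K$ they equal the stated values. Leakage adds over independent blocks, so its rate is unchanged. Let $\epsilon\to0$ and use time-sharing.

The converse, for the two-sided case, is in Appendix A. ∎

## IV. SECURE TRIANGULAR/CASCADE SOURCE CODING WITH A PUBLIC HELPER

Throughout this section, $X-Z-Y$ forms a Markov chain.

### A. Logarithmic Loss Distortion

*Theorem 2 (triangular, logarithmic loss):* For finite alphabets, the rate-distortion-leakage region is the set of all $(R_1,R_2,R_3,D,\triangle)\in\mathbb R_+^5$ that satisfy
$$
\begin{aligned}
R_1&\ge I(X;V|Z),\\
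R_2&\ge I(X;V|Y)+I(Z;T|V,Y),\\
R_3+D&\ge H(X|V,T,Y),\\
\triangle&\ge I(X;V,Z)
\end{aligned}\tag{1}
$$
for some pmf $p(x,y,z)\,p(v|x)\,p(t|v,z)$. It suffices to take $|\mathcal V|\le|\mathcal X|+2$ and $|\mathcal T|\le|\mathcal Z|+1$.

*Remark 2:* The inner bound of [9] also contains a layer that the relay decodes and uses in forming its own description, but does not forward. Theorem 2 shows that this layer is unnecessary. Each bit that the encoder determines costs the helper one bit to forward, and it removes one bit of loss.

*Proof of Theorem 2:*

*Achievability:* We use the covering, packing and Markov lemmas [18, Chs. 3, 11, 12].

Generate $e^{n(I(X;V)+\epsilon)}$ codewords $v^n$. Bin them twice, independently, at rates $I(X;V|Z)+2\epsilon$ and $I(X;V|Y)+2\epsilon$. For each $v^n$, generate $e^{n(I(Z;T|V)+\epsilon)}$ codewords $t^n$ according to $p(t|v)$, and bin them at rate $I(Z;T|V,Y)+2\epsilon$.

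The encoder finds a $v^n$ typical with $x^n$ and sends its first bin index. The helper recovers $v^n$ using $z^n$, and finds a $t^n$ typical with $(v^n,z^n)$. It sends the second bin index of $v^n$ and the bin index of $t^n$. The decoder recovers $v^n$ and then $t^n$ using $y^n$. With probability tending to one, all steps succeed and the five sequences are jointly typical.

The decoder outputs $p(\cdot|v_i,t_i,y_i)$, mixed with an $\epsilon$-fraction of the uniform pmf so that the loss is bounded. This achieves $(R_3,D)=(0,H(X|V,T,Y))$.

Alternatively, the encoder also sends a random bin index of $x^n$ on the direct link, at rate $H(X|V,T,Y)+\epsilon$. The decoder then recovers $x^n$, which achieves $(R_3,D)=(H(X|V,T,Y),0)$. Time-sharing gives the third constraint.

The leakage rate is at most $I(X;Z)$ plus the rate of $W_1$, which tends to $I(X;V,Z)$.

The converse is in Appendix B. ∎

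*Corollary 1 (cascade, logarithmic loss):* The cascade region is given by (1) with $R_3=0$.

*Remark 3:* At $D=0$, Theorem 2 extends the helper problem of [2], [3] by a private link from the encoder to the helper.

*Remark 4:* The converse uses $X-Z-Y$ only to replace $I(X;V|Y,Z)$ by $I(X;V|Z)$. For an arbitrary source, (1) is an inner bound. It becomes an outer bound when the first and last constraints are replaced by
$$\min\{R_1,\ \triangle-I(X;Z)\}\ge I(X;V|Y,Z).$$

*Remark 5:* Forwarding is not optimal for all distortion measures. Let $(X,Y)$ be doubly symmetric binary with crossover probability $q<1/2$, let $Z=Y$, and use Hamming distortion with $0<D<q$. If $R_1$ and $\triangle$ are large, the helper can learn $X^n$ and re-encode it at the conditional rate-distortion rate. That rate is strictly below the Wyner–Ziv rate [19].

### B. Gaussian Sources

Let $\rho_1,\dots,\rho_m$ be the canonical correlations of $X$ and $Z$ given $Y$, padded with zeros if necessary. Define
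$$f_\rho(a,b)=\min\Big\{b,\ a-\tfrac12\log\big(1-\rho^2+\rho^2e^{-2b}\big)\Big\},$$
$$G(a,b)=\max\sum_{j=1}^m f_{\rho_j}(a_j,b_j),$$
where the maximum is over $a_j,b_j\ge0$ with $\sum_ja_j\le a$ and $\sum_jb_j\le b$.

*Theorem 3 (triangular, Gaussian):* Put $a=\min\{R_1,\triangle-I(X;Z)\}$. Every achievable tuple satisfies $a\ge0$ and
$$R_3+G(a,R_2)\ge\tfrac12\log\frac{|K_{X|Y}|}{|D|}.\tag{2}$$
These conditions are also sufficient if $m=1$, or if $D\preceq e^{-2R_2}K_{X|Y}$.

*Proof:* The proof is in Appendix C. ∎

*Corollary 2 (scalar source):* For $m=1$, the minimum distortion is
$$D_{\min}=\sigma^2_{X|Y}\,e^{-2R_3}\max\Big\{e^{-2R_2},\ e^{-2a}\big(1-\rho^2+\rho^2e^{-2R_2}\big)\Big\}.$$

*Remark 6:* In [1], side information at the encoder did not change the Gaussian rate-distortion tradeoff. Here it does. Take no decoder side information, $R_3=0$, $R_2>0$ and large $\triangle$. Let $X=\rho Z+\sqrt{1-\rho^2}\,N'$, with $Z,N'$ independent standard Gaussians and $0<\rho<1$.

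An encoder that knows $Z$ can use the scheme of [10] with the unit-variance description
$$U=\gamma Z+\alpha N'+e^{-R_2}G',\qquad \alpha^2=e^{-2R_2}(e^{2R_1}-1),$$
where $G'$ is independent standard Gaussian noise. The distortion is $1-(\rho\gamma+\alpha\sqrt{1-\rho^2})^2$, which falls by an amount of order $\sqrt{R_1}$ for small $R_1$. In Corollary 2 it falls only linearly.

## V. CONCLUSION

Under logarithmic loss, a helper that is better informed than the decoder should decode, forward and append, for every finite source. For an eavesdropped helper, Gaussian coding is optimal for all nonsingular Gaussian vector sources. Remark 5 shows that general distortion measures require other relaying strategies, and we do not characterize those regions.

## APPENDIX A
## PROOF OF CONVERSE FOR THEOREM 1

Fix $\mu,\nu>0$, $\lambda\ge0$ and $\Lambda\succeq0$. For random variables $(U,V)$ with $U-Y-(X,Z)$, define
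$$\Phi(U,V)=\mu I(Y;U)+\nu I(X;V|U)+\lambda I(X;U|Z)+\operatorname{tr}\big(\Lambda\operatorname{mmse}(X|U,V)\big).$$
Let $F$ be the infimum of $\Phi$. Let $F_G$ be the infimum over $\mathcal G$ of
$$\mu R_2+\nu R_1+\lambda(\triangle-I(X;Z))+\operatorname{tr}(\Lambda D).\tag{3}$$

*Lemma 1:* Take $k$ i.i.d. source triples, and let $U-Y^k-(X^k,Z^k)$. Put $U_j=(U,X^{j-1})$. Then $U_j-Y_j-(X_j,Z_j)$, and
$$
\mu I(Y^k;U)+\nu I(X^k;V|U)+\lambda I(X^k;U|Z^k)+\sum_j\operatorname{tr}\big(\Lambda\operatorname{mmse}(X_j|U,V)\big)\ \ge\ \sum_j\Phi_j(U_j,V),\tag{4}
$$
where $\Phi_j$ is $\Phi$ evaluated for the $j$th triple.

*Proof:* The Markov chain follows from the independence of the triples. The chain rule gives
$$
\begin{aligned}
I(Y^k;U)&=\sum_jI(Y_j;U,Y^{j-1},X^{j-1})\ge\sum_jI(Y_j;U_j),\\
I(X^k;V|U)&=\sum_jI(X_j;V|U_j),\\
I(X^k;U|Z^k)&=\sum_jI(X_j;U,X^{j-1},Z^{k\setminus j}|Z_j)\ge\sum_jI(X_j;U_j|Z_j).
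\end{aligned}
$$
The first line uses that $X^{j-1}$ is independent of $(U,Y_j)$ given $Y^{j-1}$. Finally, further conditioning reduces the error covariance. ∎

*Lemma 2:* Let $U-Y-X$ and $K=\operatorname{mmse}(Y|U)$. Take $k$ independent copies of $(X,Y,U)$, and put $X_+=k^{-1/2}\sum_jX_j$. Then
$$h(X_+|U^k)\ge\tfrac12\log|2\pi e\,\Sigma_X(K)|-\eta_k,$$
where $\eta_k\to0$ and $\eta_k$ does not depend on $U$.

*Proof:* Constants $c$ depend only on the source. Write $X=AY+N_X$, where $N_X$ has covariance $C\succ0$. Put $S=\Sigma_X(K)$, so that $C\preceq S\preceq K_X$.

Let $\xi=A(Y-\mathbb E[Y|U])$, and let $\xi'$ be a conditionally independent copy of $\xi$ given $U$. The vectors $\xi$ and $\xi-\xi'$ are centered, with covariances $S-C$ and $2(S-C)$. Their third moments are at most $c$.

Let $f$ be the conditional density of $X_+-\mathbb E[X_+|U^k]$ given $U^k$, and let $\phi$ be the $\mathcal N(0,S)$ density. The average second moment of $f$ is $S$, so
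$$h(X_+|U^k)=\tfrac12\log|2\pi eS|-\mathbb E\,D(f\|\phi).$$

The characteristic function of $f$ satisfies
$$\mathbb E\hat f(t)=e^{-t^TCt/2}\big(\mathbb Ee^{it^T\xi/\sqrt k}\big)^k,\qquad
\mathbb E|\hat f(t)|^2=e^{-t^TCt}\big(\mathbb Ee^{it^T(\xi-\xi')/\sqrt k}\big)^k .$$
For a centered vector $\zeta$ with covariance $\Gamma$, Taylor's theorem gives
$$\Big|\big(\mathbb Ee^{it^T\zeta/\sqrt k}\big)^k-e^{-t^T\Gamma t/2}\Big|\le\frac{\mathbb E|t^T\zeta|^3}{6\sqrt k}+\frac{(t^T\Gamma t)^2}{8k}.$$
It follows that
$$\mathbb E|\hat f(t)-\hat\phi(t)|^2\le c\,e^{-t^TCt}\,\frac{|t|^3+|t|^4}{\sqrt k}.$$
By Plancherel's theorem, $\mathbb E\|f-\phi\|_2^2\le c/\sqrt k$.

On the ball of radius $r\ge1$, use
$$f\log(f/\phi)\le(f-\phi)^2/\phi+f-\phi .$$
The integral of $f-\phi$ over the ball is at most the mass of $\phi$ outside it. Outside the ball, use $\log(f/\phi)\le c(1+|x|^2)$, which holds because $f$ is bounded by the maximum of the $\mathcal N(0,C)$ density. Also,
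$$\mathbb E\big|X_+-\mathbb E[X_+|U^k]\big|^4\le16\,\mathbb E|X|^4 .$$
Together these give
$$\mathbb E\,D(f\|\phi)\le c\,e^{cr^2}k^{-1/2}+c\,r^{-2}.$$
Let $r$ grow slowly with $k$. ∎

*Proof of Converse:* Apply Lemma 1 to a two-sided code, with $U=W_2$ and $V=W_1$. We have $nR_2\ge I(Y^n;W_2)$ and $nR_1\ge I(X^n;W_1|W_2)$. Hence (3) is at least $F$ at every achievable tuple. We next show that $F\ge F_G$.

Choose $(U,V)$ with $\Phi(U,V)\le F+\epsilon$. Put $K=\operatorname{mmse}(Y|U)$ and $E=\operatorname{mmse}(X|U,V)$. Both are nonsingular because $\Phi(U,V)$ is finite, and $E\preceq\Sigma_X(K)$.

Take $k$ independent copies. Mix the $k$ source triples by an orthogonal $k\times k$ matrix whose first row is constant. The new triples are again i.i.d. with the same Gaussian law, and the first is $(X_+,Y_+,Z_+)$.

With auxiliaries $(U^k,V^k)$, the left side of (4) is unchanged by this rotation, so it is at most $k(F+\epsilon)$. Each term on the right is at least $F$. The first term, which we call $\Phi_+$, therefore satisfies
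$$\Phi_+\le F+k\epsilon .$$

The first triple has $\operatorname{mmse}(Y_+|U^k)=K$ and $\operatorname{mmse}(X_+|U^k,V^k)=E$. The maximum-entropy bound gives
$$
\begin{aligned}
h(Y_+|U^k)&\le\tfrac12\log|2\pi eK|,\\
h(X_+|U^k,V^k)&\le\tfrac12\log|2\pi eE|,\\
h(X_+|U^k,Z_+)&\le\tfrac12\log|2\pi e\,\Sigma_{X|Z}(K)| .
\end{aligned}
$$
The only remaining conditional entropy in $\Phi_+$ is $h(X_+|U^k)$, which Lemma 2 bounds from below. Thus $\Phi_+\ge F_G-\nu\eta_k$. Letting $\epsilon\to0$ and then $k\to\infty$ gives $F\ge F_G$.

The set $\mathcal G$ is closed, convex and upward closed. Any tuple outside it is strictly separated from it by a functional of the form (3) with nonnegative multipliers. A small perturbation makes $\mu$ and $\nu$ positive and preserves the separation. Hence no tuple outside $\mathcal G$ is achievable. ∎

## APPENDIX B
## PROOF OF CONVERSE FOR THEOREM 2

*Lemma 3:* Let $(X_l,Y_l,Z_l)$, $1\le l\le L$, be independent triples on arbitrary alphabets. Let $W_1,W_2$ be finite-valued, with
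$$W_1-X^L-(Y^L,Z^L),\qquad W_2-(W_1,Z^L)-(X^L,Y^L).$$
Put $V_l=(W_1,X^{l-1},Y^{L\setminus l},Z_{l+1}^L)$. Then
$$V_l-X_l-(Y_l,Z_l),\qquad W_2-(V_l,Z_l)-(X_l,Y_l),$$
and
$$I(X^L;W_1|Y^L,Z^L)\ge\sum_lI(X_l;V_l|Y_l,Z_l),\tag{5}$$
$$I(X^L;W_2|Y^L)\le\sum_lI(X_l;V_l,W_2|Y_l),\tag{6}$$
$$H(W_2)\ge I(X^L;W_2|Y^L)+\sum_lI(Z_l;W_2|X_l,Y_l,V_l).\tag{7}$$

*Proof:* The first Markov chain follows from the independence of the triples. For the second, note that $(V_l,Z_l)$ contains every input of the helper except $Z^{l-1}$. Given $(X^{l-1},Y^{l-1})$, the sequence $Z^{l-1}$ is independent of $(W_1,X_l^L,Y_l^L,Z_l^L)$.

The left sides of (5) and (6) are, respectively,
$$\sum_lI(X_l;W_1,X^{l-1},Y^{L\setminus l},Z^{L\setminus l}|Y_l,Z_l),\qquad
\sum_lI(X_l;W_2,X^{l-1},Y^{L\setminus l}|Y_l).$$
Dropping variables from the first and adding variables to the second gives (5) and (6).

For (7), start from
$$H(W_2)\ge I(X^L;W_2|Y^L)+H(W_2|X^L,Y^L).$$
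Then
$$
\begin{aligned}
H(W_2|X^L,Y^L)&\ge I(Z^L;W_2|X^L,Y^L,W_1)\\
&\overset{(a)}=I(Z^L;W_1,W_2|X^L,Y^L)\\
&=\sum_lI(Z_l;W_1,W_2,X^{L\setminus l},Y^{L\setminus l},Z_{l+1}^L|X_l,Y_l)\\
&\ge\sum_lI(Z_l;W_2|X_l,Y_l,V_l),
\end{aligned}
$$
where $(a)$ uses $W_1-(X^L,Y^L)-Z^L$. ∎

*Proof of Converse:* Put $g=\frac1nI(X^n;W_2|Y^n)$. Logarithmic loss satisfies $nD\ge H(X^n|W_2,W_3,Y^n)$; see [15] or [1, Lemma 2]. Therefore
$$g\ge H(X|Y)-D-R_3 .\tag{8}$$
Since $W_1-X^n-(Y^n,Z^n)$,
$$n\min\{R_1,\triangle-I(X;Z)\}\ge I(X^n;W_1|Z^n)\ge I(X^n;W_1|Y^n,Z^n).\tag{9}$$

Apply Lemma 3 with $L=n$. Let $Q$ be an independent uniform time index, and set $V=(Q,V_Q)$ and $T=W_2$. Define
$$g_0=I(X;V,T|Y),\qquad w=I(Z;T|X,Y,V).$$
Then (5)–(7) and (9) give
$$\min\{R_1,\triangle-I(X;Z)\}\ge I(X;V|Y,Z),\qquad g\le g_0,\qquad g+w\le R_2 .$$
Expanding $I(X,Z;V,T|Y)$ in two ways gives
$$I(X;V|Y)+I(Z;T|V,Y)=g_0+w .$$

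It remains to close the gap between $g$ and $g_0$. Put $\theta=g/g_0$, or $\theta=0$ if $g_0=0$. With probability $1-\theta$, independently of everything else, replace both $V$ and $T$ by an erasure symbol. The new pair $(V',T')$ satisfies the same Markov chains, and
$$
\begin{aligned}
I(X;V'|Y,Z)&=\theta\,I(X;V|Y,Z),\\
I(X;V'|Y)+I(Z;T'|V',Y)&=\theta(g_0+w)\le g+w\le R_2,\\
H(X|V',T',Y)&=H(X|Y)-g\le D+R_3,
\end{aligned}
$$
where the last inequality is (8). Under $X-Z-Y$ we have $I(X;V'|Y,Z)=I(X;V'|Z)$. Thus $(V',T')$ satisfies (1).

The cardinality bounds follow from the support lemma [18, App. C]. For $V$, preserve $p(x)$ and the three information quantities in (1). For $T$, preserve $p(z|v)$, $H(Z|T,Y,V=v)$ and $H(X|T,Y,V=v)$ for each $v$. These bounds also show that the region is closed. ∎

## APPENDIX C
## PROOF OF THEOREM 3

We use the conditional form of Courtade's inequality [16]. Let $X$ have finite variance, and let $Z=X+N$ with $N\sim\mathcal N(0,s)$ independent of $(X,V)$. If $T-(V,Z)-X$, then
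$$e^{2(h(Z|V)-I(X;T|V))}\ge e^{2(h(X|V)-I(Z;T|V))}+2\pi e\,s .$$

Take $X\sim\mathcal N(0,1)$ and $s=(1-\rho^2)/\rho^2$. Substitute
$$I(Z;T|V)=I(X;T|V)+I(Z;T|X,V),$$
$$h(X|V,Z)=h(X|V)+h(N)-h(Z|V).$$
The inequality becomes
$$e^{2I(X;V|Z)}\ge(1-\rho^2)\,e^{2I(X;V,T)}+\rho^2e^{-2I(Z;T|X,V)}.\tag{10}$$
For independent $X$ and $Z$, (10) holds with equality at $\rho=0$.

*Proof of Converse:* The residuals $X-\mathbb E[X|Y]$ and $Z-\mathbb E[Z|Y]$ are independent of $Y$. In canonical coordinates they form $m$ independent scalar pairs with correlations $\rho_j$. Any surplus coordinates of $Z$ act as private randomness at the helper.

Condition on $Y^n$, and apply Lemma 3 to the $nm$ scalar pairs, with constant $Y_l$. Absorb $Y^n$ and the time index into $V$. For component $j$, let
$$a_j=I(X;V|Z),\qquad \bar g_j=I(X;V,T),\qquad w_j=I(Z;T|X,V).$$
With $g=\frac1nI(X^n;W_2|Y^n)$, relations (5)–(7) and (9) give
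$$\sum_ja_j\le a,\qquad g\le\sum_j\bar g_j,\qquad g+\sum_jw_j\le R_2 .$$

Choose $0\le g_j\le\bar g_j$ with $\sum_jg_j=g$, and put $b_j=g_j+w_j$. Then $g_j\le b_j$, and (10) gives
$$e^{2a_j}\ge e^{2g_j}\big(1-\rho_j^2+\rho_j^2e^{-2b_j}\big).$$
Hence $g_j\le f_{\rho_j}(a_j,b_j)$, and so $g\le G(a,R_2)$. Finally,
$$g+R_3\ge\tfrac1nI(X^n;W_2,W_3|Y^n)\ge\tfrac12\log\frac{|K_{X|Y}|}{|D|},$$
which proves (2).

*Proof of Achievability:* Use the scheme of Theorem 2 with Gaussian test channels, by the usual quantization argument [17], [18]. Given $Y$, adding noise to a linear function of $X$ is equivalent to adding noise to the same function of its residual, and likewise for $Z$. Moreover, $I(X;V|Z)=I(X;V|Y,Z)$. The components can therefore be treated separately.

Consider one component, with allocation $(a_j,b_j)$ and correlation $\rho>0$. Define
$$\delta_j=(1-\rho^2)e^{-2a_j},\qquad \frac1{d}=\frac1{\delta_j}-\frac1s .$$
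A description $V$ with $\operatorname{mmse}(X|V)=d$ has $I(X;V|Z)=a_j$, and it costs $\frac12\log(1/d)$ to forward. There are two cases.

- If $d\le e^{-2b_j}$, use instead a coarser $V$ with error $e^{-2b_j}$, and let $T$ be constant.
- If $d>e^{-2b_j}$, spend the remaining rate on $T$. The error is
$$\delta_j+(d-\delta_j)\frac{e^{-2b_j}}{d}=e^{-2a_j}\big(1-\rho^2+\rho^2e^{-2b_j}\big).$$

In both cases the error is $e^{-2f_\rho(a_j,b_j)}$. For $\rho=0$, forwarding at rate $\min\{a_j,b_j\}$ gives the same expression.

With an optimal allocation, $K^*=\operatorname{mmse}(X|V,T,Y)$ satisfies
$$|K^*|=e^{-2G(a,R_2)}|K_{X|Y}|,\qquad K^*\succeq e^{-2R_2}K_{X|Y}.$$
If $D\preceq K^*$, a final Wyner–Ziv layer on the direct link reduces the error covariance to $D$ at rate $\frac12\log(|K^*|/|D|)$. This meets (2) with equality. If $m=1$ and $D>K^*$, no further layer is needed. The leakage rate is at most $I(X;Z)+a$. ∎

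## REFERENCES

[1] K. Kittichokechai, Y.-K. Chia, T. J. Oechtering, M. Skoglund, and T. Weissman, "Secure source coding with a public helper," arXiv:1307.1397, 2013.

[2] A. D. Wyner, "On source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, 1975.

[3] R. Ahlswede and J. Körner, "Source coding with side information and a converse for degraded broadcast channels," *IEEE Trans. Inf. Theory*, 1975.

[4] Y. Oohama, "Gaussian multiterminal source coding," *IEEE Trans. Inf. Theory*, 1997.

[5] M. S. Rahman and A. B. Wagner, "Rate region of the vector Gaussian one-helper source-coding problem," *IEEE Trans. Inf. Theory*, 2015.

[6] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, 2014.

[7] J. Chen, H. Sun, and Y. Xu, "Rate region of two-terminal source coding at low distortions," arXiv:2612.09050, 2026.

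[8] D. Vasudevan, C. Tian, and S. N. Diggavi, "Lossy source coding for a cascade communication system with side-informations," in *Proc. Allerton Conf.*, 2006.

[9] P. Cuff, H.-I. Su, and A. El Gamal, "Cascade multiterminal source coding," in *Proc. IEEE ISIT*, 2009.

[10] H. Permuter and T. Weissman, "Cascade and triangular source coding with side information at the first two nodes," arXiv:1001.1679, 2010.

[11] Y.-K. Chia, H. Permuter, and T. Weissman, "Cascade, triangular and two way source coding with degraded side information at the second user," arXiv:1010.3726, 2010.

[12] B. Ahmadi, R. Tandon, O. Simeone, and H. V. Poor, "Heegard–Berger and cascade source coding problems with common reconstruction constraints," arXiv:1112.1762, 2011.

[13] A. H. Kaspi and T. Berger, "Rate-distortion for correlated sources with partially separated encoders," *IEEE Trans. Inf. Theory*, 1982.

[14] A. H. Kaspi, "Two-way source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, 1985.

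[15] T. A. Courtade and T. Weissman, "Multiterminal source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, 2014.

[16] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018.

[17] A. D. Wyner, "The rate-distortion function for source coding with side information at the decoder—II: General sources," *Inf. Control*, 1978.

[18] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[19] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, 1976.
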